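\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\SUM}{\mathsf{Sum}}
\newcommand{\UCP}{\mathsf{UnionSizeCP}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\polylog}{polylog}
\allowdisplaybreaks

\begin{document}
\title{On Fault-Tolerant Approximate Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
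\maketitle

\begin{abstract}
We consider approximate counting in a network of $N$ nodes that may crash. Each node holds a bit, and a root must learn the sum to within a factor $1\pm\eps$. Duplicate-insensitive sketches achieve this with $\tilde O(1/\eps^2)$ bits per node. For protocols that run for $b\ge2$ flooding rounds, the best known lower bound has been the $\tilde\Omega(1/(\eps b^2))$ bound of Chen, Yu, Zhao and Gibbons (PODC 2012, JACM 2014). We prove a lower bound of $\tilde\Omega(1/(\eps^2b^4))$, which closes the quadratic gap for every polylogarithmic $b$. We also determine, up to logarithmic terms and in all parameters, the complexity of the underlying two-party problem: estimating a union size under the cycle promise over $\Z_q^n$ takes $\min\{n/q^2,1/(\eps^2q^4)\}$ bits. The lower bounds come from an information inequality that extends the Gap-Hamming theorem from the $4$-cycle to every even cycle. It implies that under any finite promise, approximating a coordinate-wise sum either splits into two local sums or costs $\Theta(\min\{n,1/\eps^2\})$ bits.
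\end{abstract}

\section{Introduction}
Adding up values held by the nodes of a network is a basic task in distributed computing. In the $\SUM$ problem, each of $N$ nodes holds a bit, and a designated root must output the total to within a factor $1\pm\eps$. The cost of a protocol is the largest number of bits that any one node sends. This measure is natural in sensor and wireless networks, where transmissions drain a node's battery.

Without failures, the nodes add their values along a spanning tree and send $O(\log N)$ bits each. A single crash, however, can erase a whole subtree. Sending each value along many routes protects against crashes but risks counting it more than once. The standard remedy is to treat $\SUM$ as a distinct elements problem and to flood a sketch that ignores duplicates~\cite{FM85,CLKB04,NGSA04,MS06}. This tolerates any number of crashes and costs $\tilde O(1/\eps^2)$ bits per node.

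Chen, Yu, Zhao and Gibbons~\cite{CYZG14} proved that a polynomial dependence on $1/\eps$ is unavoidable for fast protocols. They measure time as a multiple $b$ of the time needed to flood the network. For $b\le2-\Omega(1)$, which is too short for a round trip, they showed that $\tilde\Omega(1/\eps^2)$ bits are needed. For $b\ge2$ their bound drops to $\tilde\Omega(1/(\eps b^2))$. Zhao, Yu and Chen~\cite{ZYC16} later found nearly tight bounds for exact, zero-error computation. To our knowledge, the gap between $1/\eps$ and $1/\eps^2$ for approximation has remained open, even for constant $b$.

The difficulty lies in a two-party problem from \cite{CYZG14}. In $\UCP_{n,q}$, Alice holds $X\in\Z_q^n$ and Bob holds $Y\in\Z_q^n$. They want the number of indices $i$ with $(X_i,Y_i)\ne(0,0)$, under the \emph{cycle promise} that $Y_i\in\{X_i,X_i+1\}$ for every $i$. The same promise underlies lower bounds for dynamic networks~\cite{YZJ18}. Bounds of order $1/\eps^2$ usually come from the Gap-Hamming problem~\cite{CR12}, in which all four combinations of two values for Alice and two for Bob can occur in a coordinate. For $q\ge3$ the cycle promise contains no such square. This leaves the following question.
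\begin{quote}
\emph{Once there is time for acknowledgments and retries, can a crash-tolerant protocol approximate a sum with substantially fewer than $1/\eps^2$ bits per node?}
\end{quote}

\subsection{Our Contributions}
We show that it cannot, unless the running time is polynomial in $1/\eps$. The model is defined in Section~\ref{sec:sum}.

\begin{restatable}{theorem}{thmnetwork}\label{thm:network}
Let $N\ge7$, $2\le f\le N$, $b\ge1$ and $\eps\in(0,1)$. There is an $N$-node network on which every protocol that $\eps$-approximates $\SUM$ within $b$ flooding rounds and tolerates $f$ crashes has cost
\[\Omega\left(\frac1{\log(2b)}\cdot\min\left\{\frac f{b^2},\frac1{\eps^2b^4}\right\}\right)-O(1).\]
\end{restatable}

Take $f=N\ge1/\eps^2$. For constant $b$ the bound is $\Omega(1/\eps^2)$. For every $b\le\polylog(N)$, it shows that duplicate-insensitive sketches are optimal up to polylogarithmic factors. For larger $b$ it is the square of the previous bound, again up to such factors.

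For the two-party problem we obtain matching bounds in all three parameters. Write
\[L=\min\left\{\frac n{q^2},\frac1{\eps^2q^4}\right\}.\]

\begin{restatable}{theorem}{thmunionlb}\label{thm:unionlb}
Let $q\ge2$. Every protocol that approximates $\UCP_{n,q}$ to within a factor $1\pm\eps$ with probability at least $2/3$ uses $\Omega(L)-O(1)$ bits.
\end{restatable}

\begin{restatable}{theorem}{thmunionub}\label{thm:unionub}
Let $q\ge3$. There is a protocol that approximates $\UCP_{n,q}$ to within a factor $1\pm\eps$ with probability at least $2/3$ and uses $O(L\log(2+L)+\log(nq))$ bits.
\end{restatable}

Taking $\eps<1/(2n)$ shows that the exact union size costs $\tilde O(n/q^2)$ bits with bounded error. With zero error it costs $\tilde\Theta(n/q)$ bits~\cite{CYZG14,ZYC16}. Table~\ref{tab:summary} compares the bounds for approximation.

\begin{table}[!htb]
\centering
\renewcommand{\arraystretch}{1.3}
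\begin{tabular}{|c|c|c|c|}\hline
 & Lower bound of \cite{CYZG14} & Our lower bound & Upper bound\\\hline
$\SUM$, $2\le b\le\polylog(N)$ & $\tilde\Omega(1/\eps)$ & $\tilde\Omega(1/\eps^2)$ & $\tilde O(1/\eps^2)$ (known)\\\hline
$\SUM$, all $b\ge2$ & $\tilde\Omega(1/(\eps b^2))$ & $\tilde\Omega(1/(\eps^2b^4))$ & $\tilde O(1/\eps^2)$ (known)\\\hline
$\UCP_{n,q}$ & $\tilde\Omega(1/(\eps q^2))$ & $\Omega(1/(\eps^2q^4))$ & $\tilde O(1/(\eps^2q^4))$ (new)\\\hline
\end{tabular}
\caption{Bounds for large $N$ and $n$. Additive logarithmic terms are omitted.}
\label{tab:summary}
\end{table}

Both lower bounds follow from one inequality. Draw the pairs $Z_i=(X_i,Y_i)$ independently and uniformly subject to the promise. Let $S_i=1$ if $Y_i=X_i$ and $S_i=-1$ otherwise, and let $T=\sum_iS_i$. Let $W$ reveal, for each $i$, a random one of $X_i$ and $Y_i$. The variance of $T$ is $n$, and we show that each bit of information explains only $O(q^2)$ of it.

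\begin{restatable}{theorem}{thminfo}\label{thm:info}
There is an absolute constant $C$ such that for all $q\ge2$ and $n\ge1$, the transcript $\Pi$ of any two-party protocol satisfies
\[\E\left[\E[T\mid\Pi,W]^2\right]\le Cq^2\cdot I(Z;\Pi\mid W).\]
\end{restatable}

For $q=2$ the promise is vacuous and $T$ determines the Hamming distance. That case is close to the theorem of Chakrabarti and Regev~\cite{CR12} and to its information-theoretic proof by Hadar, Liu, Polyanskiy and Shayevitz~\cite{HLPS19}. Both proofs compare the input with one in which $X$ and $Y$ are independent, and for $q\ge3$ such an input violates the promise.

The closest recent work is the gap-majority lemma of Sawettamalya and Yu~\cite{SY26}; see also \cite{Wang26,Saw26}. It shows that the gap majority of $n$ copies of a function costs $n$ times the information complexity of one copy, less a constant per copy. That loss makes it vacuous on single coordinates of the cycle promise. Applying it to blocks of $\Theta(q^2)$ coordinates, with a suitable information bound for one block, may give another proof of Theorem~\ref{thm:unionlb}. Our argument is direct, and it remains informative when the information cost is arbitrarily small compared with $n$.

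\paragraph{Paper organization.}
Section~\ref{sec:lb} derives Theorems~\ref{thm:network} and~\ref{thm:unionlb} from Theorem~\ref{thm:info}. Section~\ref{sec:ub} gives the protocol for Theorem~\ref{thm:unionub}. Section~\ref{sec:info} proves Theorem~\ref{thm:info}, and Section~\ref{sec:general} treats general promises.

\subsection{Preliminaries}
The notations $\tilde O$ and $\tilde\Omega$ hide polylogarithmic factors. We write $a\lesssim a'$ if $a\le Ca'$ for an absolute constant $C$, and $a\asymp a'$ if also $a'\lesssim a$. Entropy and mutual information use natural logarithms.

\begin{fact}[Pinsker and Hellinger bounds]\label{fact:kl}
For distributions $P,Q$ on a finite set, the relative entropy $D(P\|Q)$ is at least $\frac12\|P-Q\|_1^2$, and at least $\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$.
\end{fact}

\begin{definition}[The cycle]
Let $M=2q$ and $E_q=\{(x,y)\in\Z_q^2:y-x\in\{0,1\}\}$. We identify $E_q$ with $\Z_M$ by $(x,x)\mapsto2x$ and $(x,x+1)\mapsto2x+1$. The \emph{sign} of $k\in\Z_M$ is $s(k)=(-1)^k$.
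\end{definition}

The value $x$ is consistent with the two elements $\{2x,2x+1\}$, and the value $y$ with $\{2y-1,2y\}$. Each of these pairs has opposite signs. Hence for all functions $\varphi,\psi$,
\begin{equation}\label{eq:alt}
\sum_{(x,y)\in E_q}s(x,y)\,(\varphi(x)+\psi(y))=0.
\end{equation}

\paragraph{Communication complexity.}
Two-party protocols may use public and private coins, and one designated party produces the output. The cost is the maximum over inputs of the expected number of bits sent. The transcript $\Pi$ includes the public coins. We use the conditioning device of Bar-Yossef, Jayram, Kumar and Sivakumar~\cite{BJKS04}.

\begin{definition}[Conditioning variable]
For a random $Z\in E_q^m$, let $S_i=s(Z_i)$ and $W_i=Z_i-U_i\in\Z_M$, where the $U_i$ are uniform bits independent of everything else. We write $W_{-i}$ and $W_{-ij}$ for $W$ without the indicated coordinates.
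\end{definition}

The event $W_i=k$ reveals that $Z_i\in\{k,k+1\}$. So it reveals $X_i$ if $k$ is even and $Y_i$ if $k$ is odd. Given $W_i$, the variables $S_i$ and $Z_i$ determine each other. The \emph{conditional information cost} $I(Z;\Pi\mid W)$ is at most the entropy of the messages given the public coins, and hence at most the cost of the protocol.

\begin{definition}[Rectangular distribution]
A distribution on $E_q^m$ is \emph{rectangular} if the probability of each $(x,y)\in E_q^m$ equals $\alpha(x)\beta(y)$, for some functions $\alpha,\beta:\Z_q^m\to[0,\infty)$.
\end{definition}

\begin{fact}\label{fact:rect}
A uniform $Z$ is rectangular given $\Pi$. If $Z$ is rectangular and we condition on $Z_i$ or on $W_i$, then the remaining coordinates are rectangular.
\end{fact}

The first statement is the rectangle property of protocols. The second holds because $\{k\}$ and $\{k,k+1\}$ are product subsets of $\Z_q\times\Z_q$, so the sum of $\alpha\beta$ over the possible values of $Z_i$ factorizes.

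\subsection{Technical Overview}

\subsubsection{From Crashes to Cycles}
Join two hubs by many short paths, and place an input bit in the middle of each path. If two adjacent relays crash at nearly the same time, each hub learns only one of the two crash times. Moving these times forward in turn gives a sequence of scenarios in which consecutive ones look alike to one of the hubs. For a deadline of $D$ rounds, the sequence closes into a cycle of length $\Theta(D)$. This is the idea behind the reduction in \cite{CYZG14}. We give a self-contained version of it.

\subsubsection{A Protocol for Union Size}
The union size is a sum of locally computable terms and $1/q$ times the Hamming distance. We compute the local terms exactly and subsample only the correction. Diakonikolas et al.~\cite{DKL25} use such a decomposition for distributed distinct elements, where the correction is the excess mass due to collisions. Here it leaves $O(1/(\eps q)^2)$ differing coordinates to be counted.

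The parties can count these by subtraction once they agree on where to cut the circle $\Z_q$ in each coordinate. They agree on cuts for $q^2$ differing coordinates at a time, using the correlated sampling strategy from Raz's analysis of the odd cycle game~\cite{Raz11} with the sine weights of \cite{KORW08}.

\subsubsection{The Information Inequality}
\paragraph{A test variable.}
We must show that $T$ keeps most of its variance under a rectangular distribution. For this we build a mean-zero variable $\sum_ir_i$ that correlates well with $T$. Roughly, $r_i$ is $S_i$ divided by the conditional density of $Z_i$ given $W_{-i}$. By \eqref{eq:alt} and the rectangle property, $r_i$ is exactly orthogonal to $S_j$ for every $j\ne i$.

\paragraph{Cancellation on a torus.}
It remains to bound the terms $\E[r_ir_j]$. A direct estimate gives the square root of $I(S_i;S_j\mid W)$, which is too large to sum over $n^2$ pairs. But the leading part of $\E[r_ir_j]$ is a sum of logarithmic odds ratios over the torus $\Z_M^2$, and this sum telescopes to zero. What remains is $O(q^2)\cdot I(S_i;S_j\mid W)$.

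\paragraph{Revealing coordinates.}
The pairwise informations may still add up to much more than the information cost. We therefore reveal the coordinates in random order, as in pinning and correlation rounding~\cite{Mon08,BRS11,RT12}. Along this process the pairwise informations telescope as well. We then add up the variance lost at each step.

\subsection{Extension to General Promises}
Let $P\subseteq\mathcal X\times\mathcal Y$ be finite. Call $g:P\to\mathbb R$ \emph{additive} if $g(x,y)=\varphi(x)+\psi(y)$ on $P$ for some $\varphi,\psi$. The only obstructions to additivity are cycles in the bipartite graph $P$. In Section~\ref{sec:general} we deduce that for every non-additive $g$, random sampling is an optimal way to estimate $\sum_ig(x_i,y_i)$. For total functions this follows from \cite{CR12}, since a $4$-cycle is then always available. We also show that the Fisher information of a protocol about a marginal-preserving parameter is at most linear in its cost, for every finite source. For binary symmetric and Gaussian sources this was shown, with explicit constants, in \cite{HLPS19}.

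\section{Fault-Tolerant Approximate Counting}\label{sec:sum}

\paragraph{The model.}
We follow \cite{CYZG14,ZYC16}. The network is a connected undirected graph with a root. All nodes know the graph, have identifiers, and share public coins. Time proceeds in synchronous rounds. In each round, a node either stays silent or broadcasts one nonempty bit string to all of its neighbors. Its choice may depend on its input, the coins, and what it heard in earlier rounds.

Before the coins are drawn, an adversary fixes the inputs and the crash times. A crashed node is silent forever, and the root never crashes. Let $\Lambda$ be the largest distance from the root to a node in its component, over all ways of deleting non-root nodes. A \emph{flooding round} consists of $\Lambda$ rounds.

Let $\Sigma^+$ be the sum of all inputs. Let $\Sigma^-$ be the sum over the nodes that end the execution alive and connected to the root. A protocol \emph{$\eps$-approximates} $\SUM$ if, with probability at least $2/3$, the root outputs a number in $[(1-\eps)\Sigma^-,(1+\eps)\Sigma^+]$. Its \emph{cost} is the maximum, over nodes and choices of the adversary, of the expected number of bits that the node broadcasts.

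\subsection{Lower Bounds for Approximate Counting}\label{sec:lb}
In this subsection we assume Theorem~\ref{thm:info}. We first turn it into a bound for an arbitrary function on the cycle.

\begin{lemma}\label{lem:cycle}
Let $g:E_q\to\mathbb R$ satisfy $w:=\sum_ks(k)g(k)\ne0$. Suppose a protocol estimates $\sum_{i=1}^ng(Z_i)$ to within $\eps n$, with probability at least $2/3$ on every input in $E_q^n$. Then its cost is
\[\Omega\left(\min\left\{\frac n{q^2},\frac{w^2}{\eps^2q^4}\right\}\right)-O(1).\]
\end{lemma}
\begin{proof}
Let $m=\min\{n,\lfloor(w/(80\eps q))^2\rfloor\}$. The claim is trivial if $m=0$. Otherwise let $Z$ be uniform on $E_q^m$. The parties repeat each coordinate $\lfloor n/m\rfloor\ge n/(2m)$ times and fill the remaining positions with $(0,0)$. The median of $O(1)$ runs of the protocol then estimates $\sum_{i\le m}g(Z_i)$ to within $2\eps m$, with probability at least $199/200$.

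The function $g-\frac w{2q}s$ has alternating sum zero. Choose $\varphi,\psi$ so that $\varphi(x)+\psi(y)$ matches it on a path of $2q-1$ elements of $E_q$. By \eqref{eq:alt} they also match on the last element. Therefore
\[T=\frac{2q}w\left(\sum_ig(Z_i)-\sum_i\varphi(X_i)-\sum_i\psi(Y_i)\right).\]
So when the estimate is accurate, Alice and Bob each hold a number, and the sum of these numbers is within $4\eps qm/|w|\le\sqrt m/20$ of $T$. Each party rounds its number to the nearest multiple of $\sqrt m/20$ and sends the multiplier modulo $1001$. By Chebyshev's inequality, $|T|\le20\sqrt m$ with probability at least $399/400$. In that case the two multipliers add up to at most $402$ in absolute value, so their sum can be recovered. We obtain a function $\hat T$ of the transcript $\Pi$ with $\Pr[|\hat T-T|\le\sqrt m/10]\ge0.99$.

Let $\xi\in\{\pm1\}$ be the sign of $\hat T$. If $\xi T<0$, then either $|T|\le\sqrt m/10$ or the estimate failed. H\"older's inequality gives $\E|T|\ge(\E T^2)^{3/2}/(\E T^4)^{1/2}\ge\sqrt{m/3}$. Applying Cauchy--Schwarz on the failure event,
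\[\E[\xi T]\ge\sqrt{m/3}-2\cdot\frac{\sqrt m}{10}-2\sqrt{0.01m}\ge\frac{\sqrt m}6.\]
Since $\xi$ is a function of $\Pi$, it follows that $\E[\E[T\mid\Pi,W]^2]\ge m/36$. By Theorem~\ref{thm:info}, the new protocol has cost $\Omega(m/q^2)$. Its cost is at most a constant times the original cost, plus $O(1)$.
\end{proof}

\thmunionlb*
\begin{proof}
Apply Lemma~\ref{lem:cycle} to the indicator $g$ of $(x,y)\ne(0,0)$, for which $w=-1$. The union size is at most $n$, so relative error $\eps$ implies additive error at most $\eps n$.
\end{proof}

\thmnetwork*
\begin{proof}
Let $n=\min\{\lfloor(N-2)/5\rfloor,\lfloor f/2\rfloor\}=\Omega(f)$. The network has two adjacent hubs $h_A$ and $h_B$, and $h_B$ is the root. The hubs are also joined by $n$ internally disjoint paths of the form
\[h_B-u-u'-\tau-v'-v-h_A.\]
Any remaining nodes are leaves attached to the root. Only the middle nodes $\tau$ can have input $1$. Every simple path from the root has length at most $11$, so $\Lambda\le11$. The protocol therefore ends within $D=\lfloor11b\rfloor$ rounds. Put $q=4D+1$.

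\emph{The scenarios.} A crash pattern for one path is a tuple $(t_u,t_{u'},t_{v'},t_v)\in\{0,\dots,D\}^4$. A node with entry $t<D$ works in rounds $1,\dots,t$ and then crashes. A node with entry $D$ never crashes. For $0\le k\le2D$ define
\[c_k=(\lceil k/2\rceil,\lfloor k/2\rfloor,D,D),\qquad c_{4D-k}=(D,D,\lfloor k/2\rfloor,\lceil k/2\rceil).\]
For $0\le k\le4D$, \emph{scenario} $k$ uses pattern $c_k$ and gives $\tau$ the input $1$. Scenario $8D+1-k$ uses pattern $c_k$ and gives $\tau$ the input $0$. This defines a scenario for every element of $\Z_{2q}=E_q$. In each of them at most two nodes of the path crash, and $\tau$ stays alive and connected to the root.

Fix all coins, and fix arbitrary sequences of messages for the two hubs. The scenario then determines every message sent on the path. Call two scenarios \emph{$A$-equivalent} if, for all such choices, $v$ sends the same messages in both. Define \emph{$B$-equivalence} in the same way using $u$. We claim that scenarios $k$ and $k+1$ are $A$-equivalent for even $k$ and $B$-equivalent for odd $k$. Let $0\le t<D$, and first suppose that the input of $\tau$ is the same in both scenarios.
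\begin{itemize}
\item Under $c_{2t}$ and $c_{2t+1}$, the only difference is the message of $u$ in round $t+1$. By then $u'$ has crashed, so $v$ is unaffected.
\item Under $c_{2t+1}$ and $c_{2t+2}$, the first difference is the message of $u'$ in round $t+1$. It could affect $u$ only from round $t+2$ on, when $u$ has crashed.
\end{itemize}
This proves the claim for $0\le k<2D$. Reflecting the path exchanges $A$ with $B$ and maps the pair $(k,k+1)$ to $(4D-k-1,4D-k)$. This proves the claim for $2D\le k<4D$. The corresponding pair with input $0$ is $(8D-k,8D+1-k)$, whose first index has the parity of $k$. Two pairs remain. Scenarios $4D$ and $4D+1$ are $A$-equivalent because $v$ never speaks under $c_{4D}$. Scenarios $8D+1$ and $0$ are $B$-equivalent because $u$ never speaks under $c_0$.

\emph{The simulation.} Given $Z\in E_q^n$, consider the execution in which path $i$ follows scenario $Z_i$, and make all coins public. The two scenarios consistent with $X_i$ are $A$-equivalent. So from $X$ and the hub messages before round $t$, Alice can compute all that $h_A$ has heard, and hence its message in round $t$. Likewise Bob can compute the messages and the output of $h_B$.

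The parties skip silent rounds as follows. Each announces the next round in which its hub would speak if the other hub stayed silent, or $D+1$ if there is none. They advance to the earlier of the two rounds and exchange the hub messages of that round in self-delimiting form. Every such step except the last carries at least one bit sent by a hub. If the network protocol has cost $K$, the simulation has cost $O((1+K)\log(2b))$.

Let $g(k)$ be the input of $\tau$ in scenario $k$. Then $\Sigma^-=\Sigma^+=\sum_ig(Z_i)\le n$, so Bob estimates this sum to within $\eps n$. Moreover $w=\sum_{k=0}^{4D}(-1)^k=1$. Since $q=\Theta(b)$, Lemma~\ref{lem:cycle} gives the theorem.
\end{proof}

\subsection{Upper Bound for Union Size}\label{sec:ub}
Write $\langle a\rangle\in\{0,\dots,q-1\}$ for the representative of $a\in\Z_q$, and $\|X\|_0$ for the number of nonzero entries of $X$. Let $U$ be the union size and let $J=|\{i:X_i\ne Y_i\}|\le U$. If $J_0$ coordinates equal $(q-1,0)$, then $U=\|Y\|_0+J_0$ and $\sum_i(\langle Y_i\rangle-\langle X_i\rangle)=J-qJ_0$. Hence
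\begin{equation}\label{eq:union}
U=\|Y\|_0+\frac1q\left(J+\sum_i\langle X_i\rangle-\sum_i\langle Y_i\rangle\right).
\end{equation}
For a set $B$ of coordinates, define a probability distribution on $\Z_q^B$ by
\[P_X^B(z)=\prod_{i\in B}\frac2q\sin^2\frac{\pi\langle X_i-z_i\rangle}q,\]
and define $P_Y^B$ in the same way.

We use correlated sampling, as in \cite{Hol09}. The parties read a public sequence of independent uniform pairs $(z,\eta)\in\Z_q^B\times[0,1]$. A party holding a distribution $P$ takes the first $z$ with $\eta<P(z)$. If the parties hold $P$ and $Q$, then by Cauchy--Schwarz they agree with probability at least
\begin{equation}\label{eq:agree}
\frac{\sum_z\min\{P(z),Q(z)\}}{\sum_z\max\{P(z),Q(z)\}}\ge\frac14\left(\sum_z\sqrt{P(z)Q(z)}\right)^2.
\end{equation}

\begin{algorithm}[!htb]
\caption{$(1\pm\eps)$-approximation to $\UCP_{n,q}$}\label{alg:union}
\begin{algorithmic}[1]
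\State Exchange $\|X\|_0$, $\|Y\|_0$, $\sum_i\langle X_i\rangle$ and $\sum_i\langle Y_i\rangle$
\State $\bar U\gets\|X\|_0+\|Y\|_0$; if $\bar U=0$, return $0$
\State $p\gets\min\{1,40/(\eps^2q^2\bar U)\}$, $t\gets\lceil p\bar U/q^2\rceil$
\State Publicly sample each coordinate with probability $p$, and assign it to a random one of $t$ groups
\For{each group $B$}
\Repeat
\State By correlated sampling, Alice draws $z_B\sim P^B_X$ and Bob draws $z'_B\sim P^B_Y$
\Until{fresh public hashes of $z_B$ and $z'_B$, of $O(\log(2t))$ bits, are equal}
\EndFor
\State $J'\gets\sum_i\langle Y_i-z'_i\rangle-\sum_i\langle X_i-z_i\rangle$, summing over the sampled coordinates
\State \textbf{Return} the right-hand side of \eqref{eq:union} with $J'/p$ in place of $J$
\end{algorithmic}
\end{algorithm}

\thmunionub*
\begin{proof}
We analyze Algorithm~\ref{alg:union}. Note that $U\le\bar U\le2U$ and $t=O(1+L)$. Suppose a group $B$ has $j$ differing coordinates. We have
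\[\frac2q\sum_{a=0}^{q-1}\sin\frac{\pi a}q\sin\frac{\pi(a+1)}q=\cos\frac\pi q,\]
so $\sum_z\sqrt{P^B_X(z)P^B_Y(z)}=\cos^j(\pi/q)$. The variable $j$ is binomial with mean $pJ/t\le q^2$. By \eqref{eq:agree}, the expected number of attempts for the group is at most
\[4\,\E\left[\cos^{-2j}(\pi/q)\right]\le4\exp\left(q^2\tan^2(\pi/q)\right)=O(1),\]
because $q\ge3$. We abort after $C_0t$ attempts in total, where the constant $C_0$ is large enough that this has probability at most $1/20$. With hashes of $\lceil\log_2(20C_0t)\rceil$ bits, unequal samples are accepted with total probability at most $1/20$. The communication is $O(t\log(2t)+\log(nq))$.

Suppose $z=z'$. Since $z$ is in the support of Bob's distribution, $\langle Y_i-z_i\rangle\ne0$ for every sampled $i$. Thus $\langle Y_i-z_i\rangle-\langle X_i-z_i\rangle$ is $1$ if $X_i\ne Y_i$ and $0$ otherwise. So $J'$ equals the number $J''$ of sampled differing coordinates. If $p=1$ then $J''=J$. Otherwise $J''/p$ has mean $J$ and variance at most $J/p\le(\eps qU)^2/20$. By Chebyshev's inequality, $|J''/p-J|\le\eps qU$ with probability at least $19/20$. By \eqref{eq:union} and a union bound, the output is within $\eps U$ of $U$ with probability at least $17/20$.
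\end{proof}

\section{Information Lower Bound on the Cycle}\label{sec:info}
We now prove Theorem~\ref{thm:info}. Until the final proof, $Z$ has an arbitrary rectangular distribution on $E_q^m$.

For a function $F:\Z_M\to[0,\infty)$, let $\avg F$ be its average. Let $\osc F=\ln(\max F/\min F)$, which we take to be $\infty$ if $F$ has a zero. Define the cutoff
\[\chi(F)=\max\{0,\min\{1,2-\osc F\}\}.\]
It is invariant under scaling $F$ and is $1$-Lipschitz as a function of $\osc F$. If $\chi(F)>0$, then the values of $F$ are positive and within a factor $e^2$ of each other.

\begin{definition}[Test variables]
Let $h_i(k)=M\cdot\Pr[Z_i=k\mid W_{-i}]$, so that $\avg h_i=1$. Define
\[r_i=\frac{\chi(h_i)\,S_i}{h_i(Z_i)}.\]
\end{definition}
Thus $r_i$ is a function of $(Z_i,W_{-i})$, and $|r_i|\le e^2$.

\begin{lemma}\label{lem:orth}
We have $\E[r_i\mid W]=0$, and $\E[r_iS_j]=0$ for all $j\ne i$.
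\end{lemma}
\begin{proof}
For all $\varphi,\psi$, equation \eqref{eq:alt} gives
\begin{equation}\label{eq:orth}
\E[r_i(\varphi(X_i)+\psi(Y_i))\mid W_{-i}]=\frac{\chi(h_i)}M\sum_{(x,y)\in E_q}s(x,y)(\varphi(x)+\psi(y))=0.
\end{equation}
Given $(Z_i,W_{-i})$, the probability that $W_i=k$ is $\frac12\mathbf 1[Z_i\in\{k,k+1\}]$. This is a function of $X_i$ alone or of $Y_i$ alone, so \eqref{eq:orth} gives the first claim.

For the second claim, fix $W_{-ij}$. By Fact~\ref{fact:rect}, the law of $(Z_i,Z_j)$ has the form $\alpha(x_i,x_j)\beta(y_i,y_j)$. Suppose $W_j$ reveals $X_j=x_j$. Given also $Z_i=(x_i,y_i)$, the law of $Y_j$ on $\{x_j,x_j+1\}$ is proportional to $\beta(y_i,\cdot)$. So $\E[S_j\mid Z_i,W_{-i}]$ depends on $Z_i$ only through $Y_i$. If $W_j$ reveals $Y_j$, then by the same argument it depends on $Z_i$ only through $X_i$. In both cases \eqref{eq:orth} gives $\E[r_iS_j\mid W_{-i}]=0$.
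\end{proof}

Next we show that $r_i$ is close to $S_i$ unless $S_i$ is noticeably biased given $W$.

\begin{lemma}\label{lem:diag}
$\E[(S_i-r_i)^2]\lesssim M^2(\ln2-H(S_i\mid W))$.
\end{lemma}
\begin{proof}
Fix $W_{-i}$. Let $p_k=h_i(k)/M$ and $\delta=\max h_i-\min h_i$. We have $W_i=k$ with probability $(p_k+p_{k+1})/2$. By Pinsker's inequality and Cauchy--Schwarz, with $0/0=0$,
\[\ln2-H(S_i\mid W_i)\ge\frac14\sum_k\frac{(p_k-p_{k+1})^2}{p_k+p_{k+1}}\ge\frac18\left(\sum_k|p_k-p_{k+1}|\right)^2\ge\frac{\delta^2}{2M^2}.\]
If $\delta\le1/2$, then $\min h_i\ge1/2$ and $\chi(h_i)=1$, so $|S_i-r_i|\le2\delta$. Otherwise $|S_i-r_i|\le1+e^2\le18\delta$. Now average over $W_{-i}$.
\end{proof}

The main step is to bound $\E[r_ir_j]$. We isolate it as a statement about a function $\nu:\Z_M^2\to[0,\infty)$.

A \emph{cell} $c=(k,l)\in\Z_M^2$ has the four entries $\nu(k+u,l+v)$ with $u,v\in\{0,1\}$. Let $m_c$ be their sum. If $m_c>0$, let $P_{uv}=\nu(k+u,l+v)/m_c$. This table has marginals $a_u=P_{u0}+P_{u1}$ and $a'_v=P_{0v}+P_{1v}$, determinant $t_c$, and mutual information $I_c=D(P\|a\otimes a')$. If $m_c=0$, put $I_c=0$. Direct calculation and Pinsker's inequality give
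\begin{equation}\label{eq:table}
P_{uv}=a_ua'_v+(-1)^{u+v}t_c,\qquad I_c\ge8t_c^2.
\end{equation}
When all four marginals are positive, define
\[\theta_c=\sum_{u,v}(-1)^{u+v}\frac{P_{uv}}{a_ua'_v}=t_c\sum_{u,v}\frac1{a_ua'_v}.\]
Finally, define
\begin{align*}
R_l(k)&=\nu(k,l)+\nu(k,l+1),&\rho_l&=\chi(R_l)\avg R_l,\\
K_k(l)&=\nu(k,l)+\nu(k+1,l),&\kappa_k&=\chi(K_k)\avg K_k.
\end{align*}
Call the cell $(k,l)$ \emph{active} if $\rho_l\kappa_k>0$.

\begin{lemma}\label{lem:torus}
For every $\nu:\Z_M^2\to[0,\infty)$,
\[\left|\sum_{c=(k,l)\text{ active}}\frac{\rho_l\kappa_k}{m_c}\,\theta_c\right|\lesssim M^2\sum_cm_cI_c.\]
\end{lemma}
\begin{proof}
Let $\Gamma=\sum_cm_cI_c$. We may assume that some cell is active. The statement is invariant under translating and scaling $\nu$, so assume that $(0,0)$ is active and $m_{(0,0)}=1$.

Suppose $\rho_l>0$. Then for every $k$, the cell $(k,l)$ has mass $R_l(k)+R_l(k+1)\asymp\avg R_l$, and its marginals satisfy $a_0,a_1\ge1/(1+e^2)>1/9$. The symmetric statement holds when $\kappa_k>0$. So every active cell $c=(k,l)$ has $m_c\asymp m_{(0,l)}\asymp1$. It also has $\rho_l,\kappa_k\lesssim1$ and $|\theta_c|\lesssim|t_c|\lesssim\sqrt{m_cI_c}$. By Cauchy--Schwarz, the left-hand side of the lemma is $O(M\sqrt\Gamma)$.

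This proves the lemma if $M^2\Gamma\ge\gamma$, for any fixed $\gamma>0$. So assume $M^2\Gamma<\gamma$, where $\gamma$ is a sufficiently small absolute constant. The implied constants below do not depend on $\gamma$.

\emph{Step 1: the two axes.} Since $\rho_0>0$, each cell $(k,0)$ has mass $\asymp1$, and $R_0(k)\asymp1$. Let $\pi_k=\nu(k,0)/R_0(k)$. In the cell $c=(k,0)$, equation \eqref{eq:table} gives
\[\pi_{k+u}=P_{u0}/a_u=a'_0+(-1)^ut_c/a_u.\]
Hence $|\pi_{k+1}-\pi_k|\le18|t_{(k,0)}|$. Since $\kappa_0>0$, we also have $\pi_0\ge1/9-9|t_{(0,0)}|$. By Cauchy--Schwarz, $\sum_k|t_{(k,0)}|\lesssim\sqrt{M\Gamma}\le\sqrt\gamma$. So $\pi_k\ge1/10$ for all $k$. The same argument applies to the other axis. Thus there is an absolute constant $A\ge1$ such that all $\nu(k,0)$ and all $\nu(0,l)$ lie in $[1/A,A]$. Put $B=eA^3$.

\emph{Step 2: a single cell.} Let $c=(k,l)$, and suppose that $\nu(k,l)$, $\nu(k+1,l)$ and $\nu(k,l+1)$ lie in $[1/B,B]$. The Hellinger bound in Fact~\ref{fact:kl} gives
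\[\left(\sqrt{\nu(k,l)}-\sqrt{m_ca_0a'_0}\right)^2\le m_cI_c\le\gamma\le\frac1{4B}.\]
Hence $m_ca_0a'_0\ge1/(4B)$. Both $m_ca_0$ and $m_ca'_0$ are at most $2B$, so $m_c\le16B^3$. Therefore $m_c\asymp1$ and $P_{00},P_{01},P_{10}\gtrsim1$, and so all four marginals are $\gtrsim1$. Also $t_c^2\lesssim m_cI_c\le\gamma$, so \eqref{eq:table} gives $P_{11}\gtrsim1$. We may thus define
\[L_c=\sum_{u,v}(-1)^{u+v}\ln\nu(k+u,l+v)=\sum_{u,v}(-1)^{u+v}\ln\left(1+\frac{(-1)^{u+v}t_c}{a_ua'_v}\right).\]
Expanding the logarithm gives
\begin{equation}\label{eq:cell}
L_c^2\lesssim m_cI_c,\qquad|\theta_c-L_c|\lesssim m_cI_c.
\end{equation}

\emph{Step 3: the whole torus.} We show by induction on $k+l$ that $\nu(k,l)\in[1/B,B]$ for all integers $0\le k,l\le M$. Step 1 covers the case $kl=0$. Otherwise, by the induction hypothesis, Step 2 applies to every cell $(k',l')$ with $0\le k'<k$ and $0\le l'<l$. Summing $L_c$ over these cells gives
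\begin{equation}\label{eq:product}
\nu(k,l)=\frac{\nu(k,0)\,\nu(0,l)}{\nu(0,0)}\exp\left(\sum_{k'<k,\;l'<l}L_{(k',l')}\right).
\end{equation}
These cells are distinct on the torus. By \eqref{eq:cell} and Cauchy--Schwarz, the exponent has absolute value $O(M\sqrt\Gamma)\le1$. This completes the induction. In particular, \eqref{eq:cell} holds for every cell, and $\lambda:=\sum_c|L_c|$ satisfies $\lambda\lesssim M\sqrt\Gamma$ and $\lambda\le1$.

\emph{Step 4: cancellation.} Let $F(k)=\nu(k,0)$ and $F'(l)=\nu(0,l)/\nu(0,0)$, both of which are $\asymp1$. Write $e^{\pm\lambda}$ for a factor in $[e^{-\lambda},e^\lambda]$. By \eqref{eq:product}, $\nu(k,l)=F(k)F'(l)e^{\pm\lambda}$. Then $|\osc R_l-\osc F|\le2\lambda$ and $|\osc K_k-\osc F'|\le2\lambda$. It follows that
\begin{align*}
\rho_l&=(\chi(F)+O(\lambda))\,(\avg F)\,(F'(l)+F'(l+1)),\\
\kappa_k&=(\chi(F')+O(\lambda))\,(\avg F')\,(F(k)+F(k+1)),\\
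m_{(k,l)}&=(F(k)+F(k+1))\,(F'(l)+F'(l+1))\,e^{\pm\lambda}.
\end{align*}
So for every cell, the weight $\omega_c=\rho_l\kappa_k/m_c$ equals $\omega+O(\lambda)$, where
\[\omega=\chi(F)\chi(F')(\avg F)(\avg F')=O(1)\]
does not depend on $c$. Inactive cells have $\omega_c=0$, so we may sum over all cells. Each $\ln\nu(k,l)$ occurs in $\sum_cL_c$ twice with each sign, so $\sum_cL_c=0$. Using \eqref{eq:cell},
\[\sum_c\omega_c\theta_c=\sum_c(\omega_c-\omega)L_c+O(\Gamma)=O(\lambda^2+\Gamma)=O(M^2\Gamma).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:offdiag}
For $i\ne j$, we have $|\E[r_ir_j]|\lesssim M^2\,I(S_i;S_j\mid W)$.
\end{lemma}
\begin{proof}
Fix $W_{-ij}$ and let $\nu$ be the conditional law of $(Z_i,Z_j)$. For a cell $c=(k,l)$, the event that $(W_i,W_j)=c$ and $(Z_i,Z_j)=(k+u,l+v)$ has probability $m_cP_{uv}/4$. Hence
\[I(S_i;S_j\mid W_i,W_j)=\frac14\sum_cm_cI_c.\]
On this event $h_i=R_l/\avg R_l$ and $h_j=K_k/\avg K_k$, so
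\[r_i=\frac{(-1)^{k+u}\rho_l}{m_ca_u},\qquad r_j=\frac{(-1)^{l+v}\kappa_k}{m_ca'_v}.\]
Summing over $u$, $v$ and $c$ gives
\[\E[r_ir_j\mid W_{-ij}]=\frac14\sum_{c=(k,l)\text{ active}}(-1)^{k+l}\frac{\rho_l\kappa_k}{m_c}\,\theta_c.\]
If $k+l$ is odd, the cell fixes Alice's value in one coordinate and Bob's value in the other. By Fact~\ref{fact:rect}, $\nu=\alpha(x_i,x_j)\beta(y_i,y_j)$. On such a cell one factor depends only on $u$ and the other only on $v$, so $t_c=\theta_c=0$. We may therefore drop the sign $(-1)^{k+l}$. Now apply Lemma~\ref{lem:torus} and average over $W_{-ij}$.
\end{proof}

Together, these lemmas bound the variance of $T=\sum_{i\le m}S_i$ from below.

\begin{corollary}\label{cor:var}
There is an absolute constant $C_1$ such that every rectangular distribution on $E_q^m$ satisfies
\[\E[\Var(T\mid W)]\ge m-C_1q^2\left(\sum_i(\ln2-H(S_i\mid W))+\sum_{i\ne j}I(S_i;S_j\mid W)\right).\]
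\end{corollary}
\begin{proof}
Let $r=\sum_ir_i$ and $T_0=T-\E[T\mid W]$. By Lemma~\ref{lem:orth}, $\E[T_0r]=\E[Tr]=\sum_i\E[S_ir_i]$. Since $T_0^2\ge2T_0r-r^2$ and $S_i^2=1$,
\[\E[T_0^2]\ge m-\sum_i\E[(S_i-r_i)^2]-\sum_{i\ne j}\E[r_ir_j].\]
Now apply Lemmas~\ref{lem:diag} and~\ref{lem:offdiag}.
\end{proof}

We return to a uniform input $Z\in E_q^n$ and reveal its coordinates one at a time.

\thminfo*
\begin{proof}
Let $\mathcal I=I(Z;\Pi\mid W)$. Let $\sigma$ be an independent uniform permutation of $\{1,\dots,n\}$, and define
\[\calG_k=(\Pi,W,\sigma(1),\dots,\sigma(k),S_{\sigma(1)},\dots,S_{\sigma(k)}),\qquad V_k=\E[\Var(T\mid\calG_k)].\]
For $0\le k<n$, let $d_k=\ln2-H(S_{\sigma(k+1)}\mid\calG_k,\sigma(k+1))\ge0$, and put $d_n=d_{n-1}$. Given $W$, the vector $S$ is uniform and determines $Z$. So the chain rule gives
\[\sum_{k<n}d_k=n\ln2-H(S\mid\Pi,W)=\mathcal I.\]
For $k\le n-2$, the indices $\sigma(k+1)$ and $\sigma(k+2)$ play symmetric roles given $\calG_k$. Hence
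\[I(S_{\sigma(k+1)};S_{\sigma(k+2)}\mid\calG_k,\sigma(k+1),\sigma(k+2))=d_{k+1}-d_k.\]

Fix $k<n$ and let $m=n-k$. Condition on $\Pi$, on $\sigma(1),\dots,\sigma(k)$, and on the values of $Z$ and $W$ at these $k$ coordinates. By Fact~\ref{fact:rect}, the other $m$ coordinates are rectangular. Applying Corollary~\ref{cor:var} to them and averaging, we get
\begin{equation}\label{eq:vk}
\frac{V_k}m\ge1-C_1q^2e_k,\qquad\text{where }e_k=d_k+(n-k-1)(d_{k+1}-d_k).
\end{equation}
Summation by parts gives
\[\sum_{k<n}e_k=\mathcal I+\sum_{k=1}^{n-1}d_k-(n-1)d_0\le2\mathcal I.\]

Given $\calG_k$, each $S_i$ has variance at most $1$. By Cauchy--Schwarz, revealing $S_i$ therefore lowers the expected variance of $T$ by at least $\Cov(T,S_i\mid\calG_k)^2$. Over the $m$ unrevealed indices, these covariances add up to $\Var(T\mid\calG_k)$. By Jensen's inequality and \eqref{eq:vk},
\[V_k-V_{k+1}\ge\E\left[\frac1m\sum_{i\text{ unrevealed}}\Cov(T,S_i\mid\calG_k)^2\right]\ge\left(\frac{V_k}m\right)^2\ge\frac{2V_k}m-1\ge1-2C_1q^2e_k.\]
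Since $V_n=0$, summing over $k$ gives $V_0\ge n-4C_1q^2\mathcal I$. Finally,
\[\E\left[\E[T\mid\Pi,W]^2\right]=\E[T^2]-V_0=n-V_0\le4C_1q^2\mathcal I.\qedhere\]
\end{proof}

\section{Applications to General Promises}\label{sec:general}
View a finite set $P\subseteq\mathcal X\times\mathcal Y$ as a bipartite graph. Every simple cycle in $P$ is a copy of $E_q$ for some $q\ge2$. Its \emph{sign vector} equals $s$ on the cycle and zero elsewhere.

\begin{fact}\label{fact:additive}
A function $g:P\to\mathbb R$ is additive if and only if it is orthogonal to the sign vector of every simple cycle.
\end{fact}
\begin{proof}
One direction is \eqref{eq:alt}. For the other, choose $\varphi,\psi$ so that $g=\varphi+\psi$ on a spanning forest. If equality fails on some other edge, then that edge closes a simple cycle whose sign vector is not orthogonal to $g$.
\end{proof}

\begin{theorem}
Fix $g:P\to\mathbb R$ and let $\eps\in(0,1/2)$. Consider the task of estimating $\sum_{i=1}^ng(x_i,y_i)$ to within $\eps n$ with probability at least $2/3$, under the promise that every $(x_i,y_i)$ lies in $P$. If $g$ is additive, then $O(\log(1/\eps))$ bits suffice. Otherwise the optimal cost is $\Theta(\min\{n,1/\eps^2\})$, up to an additive constant. The constants depend only on $g$.
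\end{theorem}
\begin{proof}
If $g$ is additive, Alice sends $\frac1n\sum_i\varphi(x_i)$ to within $\eps$. Otherwise she sends either her whole input or $O(1/\eps^2)$ publicly sampled coordinates. For the lower bound, restrict the promise to a cycle given by Fact~\ref{fact:additive} and apply Lemma~\ref{lem:cycle}.
\end{proof}

Our last result uses the fact that Theorem~\ref{thm:info} does not weaken as $n$ grows.

\begin{theorem}
Let $Q$ be a distribution with finite support $P$, and let $\Delta:P\to\mathbb R$ have zero row and column sums. Suppose Alice and Bob observe the two components of $n$ independent samples from $Q+\vartheta\Delta$. Then the transcript of any protocol of cost $K$ has Fisher information $O(K)$ about $\vartheta$ at $\vartheta=0$. The constant depends on $Q$ and $\Delta$, but not on $n$.
\end{theorem}
\begin{proof}
The Fisher information equals $\E[\E[\sum_i\Delta(Z_i)/Q(Z_i)\mid\Pi]^2]$. Its square root is a seminorm in $\Delta$. Since $\Delta$ is orthogonal to all additive functions, Fact~\ref{fact:additive} shows that it is a linear combination of sign vectors. So we may assume that $\Delta$ is the sign vector of one cycle, of length $2q$.

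Let $p=\min_{z\in P}Q(z)$. Independently mark each sample $Z_i$ that lies on the cycle with probability $p/Q(Z_i)$. Let $T$ be the sum of the signs of the marked samples. Then $\E[T\mid Z]=p\sum_i\Delta(Z_i)/Q(Z_i)$, so the Fisher information is $\E[\E[T\mid\Pi]^2]/p^2$. Given the set of marked indices and the values of the unmarked samples, the marked samples are independent and uniform on the cycle. By Jensen's inequality and Theorem~\ref{thm:info}, the Fisher information is at most $Cq^2K/p^2$.
\end{proof}

\section{Conclusion}
For $N\ge1/\eps^2$, crash-tolerant approximate counting in polylogarithmically many flooding rounds costs $\tilde\Theta(1/\eps^2)$ bits per node. Flooding a distinct elements sketch is therefore essentially optimal in this range. For the two-party problem behind the lower bound, the complexity is $\min\{n/q^2,1/(\eps^2q^4)\}$ up to logarithmic terms. We have not determined the best dependence on $b$ in general networks when $b$ is polynomial in $1/\eps$. By Theorem~\ref{thm:unionub}, a polynomially stronger bound there cannot come from a better analysis of $\UCP$.

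\end{document}
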